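\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Decay of stationary states in the Bogoyavlensky lattices:\\ Fredholm determinants and the velocity of the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the Bogoyavlensky lattice of any order $p$ on the half-line, with any positive stationary state as the initial data. The solution at every site is given by a Fredholm determinant with an explicit kernel. For the unit step, this yields the exact velocity of the decay front in both directions of time and the profile of the front in terms of the Hastings--McLeod solution of the second Painlev\'e equation. We also prove that the velocity for $t\to+\infty$, understood in the mean, is the same for all positive initial data which tend to 1.
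\end{abstract}

\section{Introduction}

For a positive integer $p$, consider the Bogoyavlensky lattice \cite{Narita,Itoh,Bog} terminated on the half-line:
\begin{equation}\label{BL}
 u'_j=u_j\sum_{k=1}^p(u_{j+k}-u_{j-k}),\quad j\ge1,\qquad u_j=0,\quad j\le0.
\end{equation}
On the whole line, its nowhere vanishing stationary solutions are
\begin{equation}\label{stat}
 \bar u_j=\alpha_j+\beta_j,\qquad \alpha_{j+p}=\alpha_j,\quad \beta_{j+p+1}=\beta_j.
\end{equation}
Cutting the chain destroys the equilibrium, and a decay wave runs into the region $j>0$.

Adler \cite{A} solved (\ref{BL}) for the unit step $u_j(0)=1$, $j\ge1$, and for a $2p$-parametric family containing it. The first $p$ of his $\tau$-functions are hypergeometric series ${}_pF_p$, and the others are Wronskians whose size grows with $j$. These formulae give the asymptotics at a fixed site, but they do not locate the wave. For its velocity, \cite{A} offers the heuristic value $p(p+1)$ when $t<0$ and only the rough upper estimate $(p+1)^{p+2}/(2p^p)$ when $t>0$. Two problems were left open there: to solve (\ref{BL}) for the general state (\ref{stat}), and to describe the decay zone.

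We solve the first problem for all positive states (\ref{stat}) in Theorem \ref{th:det}. In the second problem, we determine the position and the shape of the front for all $p$. To state the answer, put
\[
 S(\theta)=\sum_{k=1}^p\sin k\theta,\quad V(\theta)=-2\sum_{k=1}^pk\cos k\theta,\quad
 v_+=\max_{0\le\theta\le2\pi/(p+1)}V(\theta),\quad v_-=p(p+1).
\]
For $p\ge2$, the maximum is attained at the least positive root $\theta_*$ of $\sum k^2\sin k\theta$. Define $\kappa_\pm>0$ and $m$ by
\[
 \kappa_+^3=-\sum_{k=1}^pk^3\cos k\theta_*,\qquad \kappa_-^3=\sum_{k=1}^pk^3,\qquad m=\sum_{k=1}^pke^{ik\theta_*}.
\]
Let $Q$ be the Hastings--McLeod solution \cite{HM} of $Q_{ss}=sQ+2Q^3$, fixed by $Q\sim\Ai(s)$ as $s\to+\infty$.

\begin{theorem}\label{th:step}
The solution of (\ref{BL}) with $u_j(0)=1$, $j\ge1$, has the following properties.

(a) For each $v>v_\pm$ there are $C,c>0$ such that $|u_j(t)-1|\le Ce^{-cj}$ for $0\le\pm t\le j/v$.

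(b) Let $p\ge2$, $t\to+\infty$ and $j=v_+t+\kappa_+t^{1/3}s$. Then, uniformly for bounded $s$,
\[
 u_j=1+\frac{2Q(s)}{\kappa_+t^{1/3}}\Re\Bigl((1-e^{-i\theta_*})\,m\,e^{i\psi}\Bigr)+o(t^{-1/3}),\qquad \psi=j\theta_*+2tS(\theta_*).
\]

(c) Let $t\to-\infty$ and $j=v_-|t|+\kappa_-|t|^{1/3}s$. Then, uniformly for bounded $s$,
\[
 u_j=1+\frac{v_-}{2\kappa_-^2|t|^{2/3}}\bigl(Q_s-Q^2\bigr)+o(|t|^{-2/3}).
\]
\end{theorem}

For $p=1,2,3$ the velocity $v_+$ equals $2$, $33/8$ and $(524+304\sqrt{19})/243\approx7.61$. The estimate of \cite{A} gives $4$, $81/8$ and $512/27\approx18.96$. The next theorem shows that the deviation from 1 is of finite size behind the front, and that the velocity does not depend on the special form of the initial data.

\begin{theorem}\label{th:univ}
Let $u_j(0)>0$ for $j\ge1$ and $u_j(0)\to1$ as $j\to\infty$. Put $\Delta_t(a,b)=t^{-1}\sum_{at\le j\le bt}|u_j(t)-1|$. Then, for all $0<a<v_+<b$,
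\[
 \lim_{t\to+\infty}\Delta_t(v_+,b)=0,\qquad \liminf_{t\to+\infty}\Delta_t(a,v_+)>0.
\]
\end{theorem}

The initial data of the $2p$-parametric family of \cite{A} tend to a nonzero constant $\ell$. After scaling, Theorem \ref{th:univ} gives the velocity $\ell v_+$ for every positive member of that family.

The closest earlier results concern the Volterra lattice, $p=1$. Exact solutions were found in \cite{AS,A}. Recently Adler and Suleimanov \cite{ASul} constructed formal asymptotic expansions in the whole decay zone for the two-level data (\ref{stat}), with the Hastings--McLeod function at the front. For $p=1$ and the unit step, the $\tau$-functions are also averages over classical groups. Their Painlev\'e asymptotics go back to Baik and Rains \cite{BR}, and identities of the Borodin--Okounkov type \cite{BO} are known for them \cite{BE,Betea}. Our asymptotic results for the unit step are therefore of interest mainly for $p\ge2$.

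For general $p$, equation (\ref{BL}) is related to a vector moment problem \cite{AKV}. When the data have period $p$ or period $p+1$, the moments are the Fuss--Narayana polynomials of \cite{PSZ}; the states (\ref{stat}) have period $p(p+1)$. The Gaussian factor in our formula (\ref{tauD}) is of the kind found in the limit theorems for banded Toeplitz matrices \cite{BD}. Kernels built from the other roots of an algebraic equation occur for the exclusion process with periodic initial data \cite{BFP}. Oscillations with a Hastings--McLeod envelope, as in (b), are familiar from the KdV equation \cite{CG}.

Sect.~\ref{s:lax} collects standard facts on the $\tau$-functions. Sect.~\ref{s:det} contains the exact solution. Theorems \ref{th:step} and \ref{th:univ} are proved in Sects.~\ref{s:step} and \ref{s:univ}.

\section{Lax operator and $\tau$-functions}\label{s:lax}

We consider solutions with values in $\ell^\infty$. The right-hand side of (\ref{BL}) is locally Lipschitz there, so the solution exists locally and is unique. Each $u_j$ keeps its sign. Put $\tau_j=1$ for $j\le0$ and
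\[
 \tau_j(t)=\exp\int_0^t(u_1+\dots+u_j)\,dt,\quad j\ge1.
\]
Equation (\ref{BL}) implies
\begin{equation}\label{utau}
 u_j=\Bigl(\log\frac{\tau_j}{\tau_{j-1}}\Bigr)'=u_j(0)\frac{\tau_{j-p-1}\tau_{j+p}}{\tau_{j-1}\tau_j},\qquad
 (\log\tau_j)''=J_j:=\sum_{i\le j<k\le i+p}u_iu_k.
\end{equation}
It also has the form $L'=[M,L]$, where the operators on $\ell^2(\{0,1,\dots\})$ are
\[
 (L\phi)_j=\phi_{j+1}+u_{j-p+1}\phi_{j-p},\quad (M\phi)_j=\phi_{j+p+1}+\sigma_j\phi_j,\quad \sigma_j=u_{j-p+1}+\dots+u_{j+1}.
\]
The matrix $L^{p+1}-M$ is strictly lower triangular. We write $L_0=L(0)$ and denote the basis row vectors by $e_j$. The following proposition combines the factorization method \cite{Symes} with the production matrix argument of \cite{PSZ}.

\begin{proposition}\label{pr:tau}
For bounded nonnegative initial data, the solution exists for all real $t$, and $0\le u_j\le\|L_0\|^{p+1}$. Let $H$ be the restriction of $L_0^{p+1}$ to the indices congruent to $j-1$ modulo $p+1$, and let $n=\lceil j/(p+1)\rceil$. Then
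\begin{equation}\label{minor}
 \tau_j=\det\bigl((e^{tH})_{ab}\bigr)_{a,b=0}^{n-1}.
\end{equation}
The Taylor coefficients of $\tau_j$ are polynomials in the $u_i(0)$ with nonnegative coefficients.
\end{proposition}

\begin{proof}
Let $U'=MU$ and $U(0)=1$. Then $L=UL_0U^{-1}$, and $U$ is upper triangular with diagonal entries $\exp\int_0^t\sigma_i\,dt$. The entries of $L$ are nonnegative, so
\[
 u_j^l\le(L^{(p+1)l})_{j-1,j-1}\le\|U\|\,\|U^{-1}\|\,\|L_0\|^{(p+1)l}.
\]
Letting $l\to\infty$ gives the bound and hence global existence.

The matrix $\Lambda=e^{tL_0^{p+1}}U^{-1}$ satisfies $\Lambda'=\Lambda(L^{p+1}-M)$, so it is lower unitriangular. Both $\Lambda$ and $U$ preserve the residue classes of the indices. The minor (\ref{minor}) of $\Lambda U$ is therefore $\exp\int_0^t(\sigma_{j-1}+\sigma_{j-p-2}+\cdots)\,dt=\tau_j$.

The matrix $H$ has 1 on the superdiagonal and zeros above it. Row operations turn (\ref{minor}) into $\det\bigl((H^ae^{tH})_{0b}\bigr)$. By the Cauchy--Binet formula, this equals
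\[
 \sum_{0\le l_0<\dots<l_{n-1}}t^{\sum(l_a-a)}\,\frac{\prod_{a<b}(l_b-l_a)}{\prod l_a!}\,\det\bigl((H^{l_a})_{0b}\bigr)_{a,b=0}^{n-1}.
\]
Now $H$ is a product of bidiagonal matrices with entries 1 and $u_i(0)$, so its minors have nonnegative coefficients. The same holds for the matrix $\tilde H$ obtained by placing the row $e_0$ on top of $H$. The matrices $O_l$ with rows $e_0,e_0H,\dots,e_0H^l$ satisfy $O_l=\operatorname{diag}(1,O_{l-1})\tilde H$. By induction, their minors have nonnegative coefficients too.
\end{proof}

\section{Determinant formulae}\label{s:det}

Let the state (\ref{stat}) be positive, with real $\alpha_j,\beta_j$. Since $p$ and $p+1$ are coprime, this means that $\alpha_i+\beta_k>0$ for all $i,k$. Define rational functions $x$ and $g_j$, $j\in\mathbb Z$, by
\[
 x(z)=\frac{B(z)}{A(z)},\quad A=\prod_{i=1}^p(z-\alpha_i),\quad B=\prod_{k=1}^{p+1}(z+\beta_k),\qquad
 g_0=1,\quad \frac{g_j}{g_{j-1}}=\frac{z+\beta_j}{z-\alpha_j}.
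\]
Periodicity gives
\begin{equation}\label{g}
 g_j=\frac{x\,g_{j-p-1}}{z-\alpha_j},\quad g_{j-1}=\frac{x\,g_{j-p-1}}{z+\beta_j},\quad g_{j+p}=\frac{x\,g_{j-1}}{z-\alpha_j},\quad g_j-g_{j-1}=\frac{\bar u_j\,g_{j+p}}{x}.
\end{equation}

For large $R$, the set $|x|\ge R$ consists of a neighbourhood of $\infty$, where $x$ is univalent, and small discs around the points $\alpha_i$. Let $\gamma$ be the positively oriented boundary of these discs. For $w$ in the discs, let $z=z(w)$ be the point near $\infty$ with $x(z)=x(w)$. Put
\[
 E_j(w)=\frac{g_j(z)}{g_j(w)}\,e^{t(w-z)},\qquad d\mu_j=E_j(w)\frac{dw}{2\pi i},
\]
and introduce the Fredholm determinant
\begin{equation}\label{D}
 D_j(t)=\sum_{n\ge0}\frac1{n!}\oint_\gamma\!\cdots\!\oint_\gamma\det\Bigl(\frac1{w_a-z(w_b)}\Bigr)_{a,b=1}^n\,d\mu_j(w_1)\cdots d\mu_j(w_n).
\end{equation}
If the kernel and the total variation of the measure are bounded by $C$, then by Hadamard's inequality the $n$-th term is at most $C^{2n}n^{n/2}/n!$. In particular, $D_j$ is an entire function of $t$.

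\begin{theorem}\label{th:det}
We have $D_j(t)>0$ for all real $t$ and $j\ge-p$. The solution of (\ref{BL}) with $u_j(0)=\bar u_j$, $j\ge1$, is
\begin{equation}\label{uD}
 u_j=\bar u_j\frac{D_{j-p-1}D_{j+p}}{D_{j-1}D_j}=\bar u_j+\Bigl(\log\frac{D_j}{D_{j-1}}\Bigr)'.
\end{equation}
Its $\tau$-functions are
\begin{equation}\label{tauD}
 \tau_j=e^{(\bar u_1+\dots+\bar u_j)t+\bar Jt^2/2}D_j,\qquad \bar J=\sum_{i\le0<k\le i+p}\bar u_i\bar u_k,
\end{equation}
and the first $p+1$ of them reduce to single integrals over a large circle:
\begin{equation}\label{first}
 \tau_k=\frac1{2\pi i}\oint e^{tx(z)}g_k(z)\frac{x'(z)}{x(z)}\,dz,\qquad k=1,\dots,p+1.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The bilinear equation.} Let $D$ be any of the series (\ref{D}). Let $D^a$ denote the series with the measure multiplied by $(w-a)/(z-a)$, and let $D^{ab}$ denote the result of two such changes. They satisfy the differential Fay identity (cf.~\cite{AvM})
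\begin{equation}\label{fay}
 (D^a)'D^b-D^a(D^b)'=(a-b)(DD^{ab}-D^aD^b).
\end{equation}
To check it, we may use Riemann sums and continuity to replace the measure by finitely many masses $c_ie^{t(w_i-z_i)}$, with generic points $w_i,z_i$. Put
\[
 \phi_i=e^{tz_i}+\frac{c_i}{w_i-z_i}\prod_{k\ne i}\frac{z_i-z_k}{w_i-z_k}\,e^{tw_i}.
\]
The Vandermonde and Cauchy formulae give the Wronskians
\[
 W(\phi)=hD,\quad W(\phi,e^{at})=hh_aD^a,\quad W(\phi,e^{bt},e^{at})=(a-b)hh_ah_bD^{ab},
\]
where $h=e^{t\sum z_i}\prod_{i<k}(z_k-z_i)$ and $h_a=e^{at}\prod(a-z_i)$. Thus (\ref{fay}) is the Jacobi identity $W\bigl(W(\phi,e^{bt}),W(\phi,e^{at})\bigr)=W(\phi)W(\phi,e^{bt},e^{at})$.

Take $D=D_{j-p-1}$, $a=\alpha_j$ and $b=-\beta_j$. Since $x(z)=x(w)$, relations (\ref{g}) give $D^a=D_j$, $D^b=D_{j-1}$ and $D^{ab}=D_{j+p}$. Hence
\begin{equation}\label{bil}
 D_j'D_{j-1}-D_jD_{j-1}'=\bar u_j(D_{j-p-1}D_{j+p}-D_{j-1}D_j),\qquad j\in\mathbb Z.
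\end{equation}

\emph{The initial condition.} Let $t=0$ and $j\ge-p$. The poles of $1/g_j(w)$ in the discs are cancelled by the zeros of $A(w)$, and $1/(w_a-z(w))=O(A(w))$. So for $n\ge1$ the integrand in (\ref{D}) is holomorphic in $w_1$ inside $\gamma$. Therefore $D_j(0)=1$.

\emph{The boundary condition.} Let $j=-p-1-l$ with $0\le l\le p-1$. By (\ref{g}),
\[
 r(z):=\frac1{xg_j}=\prod_{i=1-l}^0(z+\beta_i)\Big/\prod_{i=-l}^0(z-\alpha_i),
\]
so $rA$ is a polynomial of degree $p-1$. For $|X|=R$, the residues of $r/(x-X)=rA/(B-XA)$ therefore sum to zero. This means that $\sum r(w)\,dw=-r(z)\,dz$, where the sum is over the $p$ points $w\in\gamma$ with $z(w)=z$. Moreover, $E_j=e^{t(w-z)}r(w)/r(z)$, and $z(w)$ moves clockwise when $w$ runs along $\gamma$. It follows that
\[
 \oint_\gamma\frac{e^{-tw'}d\mu_j(w')}{w-z(w')}=\frac1{2\pi i}\oint\frac{e^{-tz}\,dz}{w-z}=-e^{-tw},
\]
where the second integral is taken counterclockwise along $z(\gamma)$. The integral operator has the eigenvalue $-1$, so $D_j\equiv0$ for $-2p\le j\le-p-1$.

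\emph{The solution.} We have $E_{j+p(p+1)}=E_jA(w)/A(z)$, and $|A(w)/A(z)|<1$ on $\gamma$ for large $R$. Hence $D_j\to1$ as $j\to+\infty$, locally uniformly in complex $t$. Let $I$ be the maximal real interval around 0 on which no $D_j$ with $j\ge-p$ vanishes. On $I$, the two expressions (\ref{uD}) agree for all $j\ge1-p$ by (\ref{bil}), and they vanish for $1-p\le j\le0$. For $j\ge1$ we obtain
\[
 (\log u_j)'=\Bigl(\log\frac{D_{j+p}}{D_j}-\log\frac{D_{j-1}}{D_{j-p-1}}\Bigr)'=\sum_{k=1}^p(u_{j+k}-u_{j-k}),
\]
because the terms with $\bar u$ cancel. So (\ref{uD}) is the required solution on $I$. By Proposition \ref{pr:tau}, each $\log(D_j/D_{j-1})$ stays bounded near a finite endpoint of $I$. Since $D_j\to1$, no $D_j$ with $j\ge-p$ can vanish at that endpoint. Thus $I=\mathbb R$, and the $D_j$ are positive.

Next, (\ref{uD}) gives $\tau_j=e^{(\bar u_1+\dots+\bar u_j)t}D_j/D_0$. The sum $J_j$ computed for $\bar u$ does not depend on $j$, by stationarity. Letting $j\to\infty$ in (\ref{utau}), we get $(\log D_0)''=-\bar J$ and $D_0'(0)=0$. This proves (\ref{tauD}).

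Finally, let $\lambda^{p+1}=x(z)$ with $z$ large. By the last relation in (\ref{g}), the row $\phi_i=g_{i+1}(z)\lambda^{-i-1}$ satisfies $\phi(\lambda-L_0)=e_0$. For $1\le k\le p+1$ we have $e_0L_0^{k-1}=e_{k-1}$, so the Neumann series gives $g_k=\sum_n(L_0^{(p+1)n})_{k-1,k-1}\,x^{-n}$. Now (\ref{first}) follows from (\ref{minor}).
\end{proof}

\begin{remark}
For $\alpha_j=0$ and $\beta_j=1$, integration by parts in (\ref{first}) gives $\tau_k^{(n)}(0)=\frac{k}{(p+1)n+k}\binom{(p+1)n+k}{n}$. These are the generalized Catalan numbers, so we recover the ${}_pF_p$ solution of \cite[Proposition 1]{A}.
\end{remark}

\section{Asymptotics for the unit step}\label{s:step}

\subsection{Roots and contours}

In this section $x=(1+z)^{p+1}/z^p$ and $g_j=(1+1/z)^j$. When $x(w)=x(z)$, we have
\begin{equation}\label{absE}
 \log|E_j|=\frac j{p+1}\log\Bigl|\frac wz\Bigr|+t\Re(w-z).
\end{equation}
Put $x_*=(p+1)^{p+1}/p^p$ and
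\[
 \omega(\theta)=\sum_{k=1}^pe^{ik\theta}=e^{i(p+1)\theta/2}\frac{\sin(p\theta/2)}{\sin(\theta/2)},\qquad
 \Gamma=\Bigl\{\omega(\theta):|\theta|\le\frac{2\pi}{p+1}\Bigr\}.
\]
The Jordan curve $\Gamma$ passes through $p$ and $-1$. For complex $\theta$, the points $w=\omega(\theta)$ and $z=\omega(-\theta)$ satisfy
\begin{equation}\label{princ}
 x(w)=x(z),\qquad g_1(z)/g_1(w)=e^{i\theta},\qquad w-z=2iS(\theta).
\end{equation}
The next statement is a special case of the theory of banded Toeplitz matrices \cite{SS}; we include a short proof.

\begin{proposition}\label{pr:roots}
For $X\notin[0,x_*]$, the equation $x(z)=X$ has a unique root $Z(X)$ of largest modulus. The function $Z$ maps $\mathbb C\setminus[0,x_*]$ conformally onto the exterior of $\Gamma$, and the other $p$ roots lie inside $\Gamma$. As $\theta$ goes from $0$ to $2\pi/(p+1)$, the value $X=x(\omega(\theta))$ decreases from $x_*$ to $0$. For these $X\ne0$, all roots other than $\omega(\pm\theta)$ have modulus less than $|\omega(\theta)|$.
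\end{proposition}

\begin{proof}
Since $x'/x=(z-p)/(z(1+z))$, multiple roots occur only for $X=0$ and $X=x_*$. The numbers $|x(z)|$ and $|z|$ determine $\Re z$. Hence two distinct roots of equal modulus are conjugate, which forces $X$ to be real.

For $X>x_*$, Rouch\'e's theorem leaves exactly one root outside the circle $|z|=p$. For $X<0$, there is a real root less than $-1$. It is the largest one, because $|x(w)|\ge(|w|-1)^{p+1}/|w|^p$ for $|w|>1$ and this bound increases with $|w|$. Thus $Z$ is well defined, analytic and injective.

At $X=x_*$ the largest root is the double root $p$. For $0<\theta<2\pi/(p+1)$, the function $x(\omega(\theta))$ is real and has a nonzero derivative, so it decreases from $x_*$ to $0$. The pair $\omega(\pm\theta)$ issues from the double root. It remains the largest, since no third root can have the same modulus.

So the boundary values of $Z$ lie on $\Gamma$. The function $Z$ omits $\Gamma$, because $x(\Gamma)=[0,x_*]$. Its image is therefore the exterior of $\Gamma$. The other roots lie neither on $\Gamma$ nor in the exterior, where $x$ is injective.
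\end{proof}

The function $z(w)=Z(x(w))$ is an unramified $p$-sheeted covering of the exterior of $\Gamma$ by a domain inside $\Gamma$. The integrand of (\ref{D}) is holomorphic in each variable in this domain, because $w_a$ and $z(w_b)$ lie on different sides of $\Gamma$. Hence \emph{we may replace $\gamma$ by the preimage of any clockwise curve $\mathcal C$ encircling $\Gamma$}. The choice of $\mathcal C$ is governed by the following inequality.

\begin{proposition}\label{pr:dom}
Let $x(w)=x(z)$, $|w|<|z|$ and $v>0$. Then
\begin{equation}\label{dom}
 \frac v{p+1}\log\Bigl|\frac wz\Bigr|\pm\Re(w-z)<0.
\end{equation}
This holds with the upper sign if $|z-p|^2\le v+p(p+1)$, and with the lower sign if $|x(z)|^2\le x_*^2v/v_-$.
\end{proposition}

\begin{proof}
Put $N=p+1$ and $c=|x(z)|^{2/N}$. A root $y$ of $x(y)=x(z)$ with $|y|^2=\rho$ satisfies $2\Re y=c\rho^{p/N}-\rho-1$. It suffices to show that
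\[
 f(\rho)=\frac vN\log\rho\pm(c\rho^{p/N}-\rho-1)
\]
is strictly increasing on $(0,|z|^2]$. We have $N\rho f'(\rho)=v\pm h(\rho)$, where $h=pc\rho^{p/N}-N\rho$ is strictly concave. Further,
\[
 h(0)=0,\qquad h(|z|^2)=p(p+1)-|z-p|^2,\qquad \max h=v_-|x(z)|^2/x_*^2.
\]
The first two equalities settle the case of the upper sign. The third settles the case of the lower sign.
\end{proof}

Accordingly, we define
\[
 \mathcal C_+(v)=\{|z-p|^2=v+p(p+1)\},\qquad \mathcal C_-(v)=Z\bigl(\{|X|^2=x_*^2v/v_-\}\bigr).
\]
For real $\theta$, we have $|\omega|^2=\sum_{|k|\le p}(p-|k|)e^{ik\theta}$, and therefore
\begin{equation}\label{circle}
 |\omega(\theta)-p|^2=V(\theta)+p(p+1).
\end{equation}
Thus $\mathcal C_\pm(v)$ encircles $\Gamma$ for $v>v_\pm$ and touches it for $v=v_\pm$.

\begin{proof}[Proof of Theorem \ref{th:step}(a)]
Take $\mathcal C=\mathcal C_\pm(v)$. By (\ref{absE}) and Proposition \ref{pr:dom}, $\log|E_j|\le-cj$ on $\gamma$ both at $t=0$ and at $t=\pm j/v$. By linearity in $t$, this holds in between. The ratio $E_{j-1}/E_j$ is bounded. Hadamard's bound then shows that $D_k-1$ and $D_k'$ are $O(e^{-cj})$ for $k=j-1,j$. It remains to use (\ref{uD}). Finitely many small values of $j$ are absorbed in the constant $C$.
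\end{proof}

We also need the shape of $V$ for $p\ge2$. Let $N=p+1$. Then $V'=-2S''$ and $2S=\cot(\theta/2)(1-\cos N\theta)-\sin N\theta$. At $\theta=l\pi/N$, $l=1,\dots,p$, this gives
\[
 V'=\cot\frac\theta2\,\Bigl(N^2-\frac1{\sin^2(\theta/2)}\Bigr)>0\quad(l\text{ odd}),\qquad V'=-N^2\cot\frac\theta2<0\quad(l\text{ even}).
\]
A sine polynomial of degree $p$ has at most $p-1$ zeros in $(0,\pi)$, counted with multiplicity. So $V'$ has exactly one zero $\theta_*$ in $(0,2\pi/N]$. It is simple and lies in $(\pi/N,2\pi/N)$. In particular, $2\kappa_+^3=-V''(\theta_*)>0$, and $\mathcal C_+(v_+)$ touches $\Gamma$ only at the two non-real points $\omega(\pm\theta_*)$.

\subsection{The front}

Let $\mathsf A_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+y+y')$. We use the following published facts \cite{TW94,TW96,FS}: $\|\mathsf A_s\|<1$,
\begin{equation}\label{TW}
 Q(s)=\sum_{k\ge0}\mathsf A_s^{2k+1}(0,0),\qquad
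 F(s):=\det(1-\mathsf A_s)=\exp\Bigl(-\frac12\int_s^\infty\bigl(Q(y)+(y-s)Q(y)^2\bigr)dy\Bigr).
\end{equation}
We also introduce the continuous function $Q_1(s)=\sum_{k\ge1}\mathsf A_s^{2k}(0,0)$.

\begin{proof}[Proof of Theorem \ref{th:step}(b), (c)]
The upper signs refer to (b) and the lower signs to (c). Put $T=|t|$, $v=v_\pm$, $\kappa=\kappa_\pm$ and $\varepsilon=1/(\kappa T^{1/3})$, so that $j=vT+s/\varepsilon$. By compactness, it suffices to consider sequences along which $s$ and, in case (b), $e^{i\psi}$ converge.

\emph{The contour.} The curve $\mathcal C_\pm(v)$ touches $\Gamma$ at the points $\omega(-\theta_0)$, where $\theta_0\in\{\theta_*,-\theta_*\}$ in case (b) and $\theta_0=0$ in case (c). Near such a point we write $z=\omega(-\theta)$. The exterior of $\Gamma$ corresponds to $\Im\theta>0$. We call $w=\omega(\theta)$ the principal root. For this root, (\ref{princ}) gives
\[
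 E_j=e^{iT\Psi(\theta)+is\theta/\varepsilon},\qquad \Psi=v\theta\pm2S(\theta).
\]
Since $\Psi'=v\mp V$, there is a local coordinate $\zeta=\kappa(\theta-\theta_0)+\cdots$, real for real $\theta$, such that $\Psi=\Psi(\theta_0)+\zeta^3/3$.

In case (b), the curve is tangent to the real $\zeta$-axis from above. In case (c), it leaves $\zeta=0$ in the directions $\pi/4$ and $3\pi/4$, because $x(\omega(\theta))=x_*-c\theta^2+\cdots$ with $c>0$. In both cases it meets a small circle $|\zeta|=\delta$ in the sectors $0<\arg\zeta<\pi/3$ and $2\pi/3<\arg\zeta<\pi$, where $\Im\zeta^3>0$. We replace the part of the curve inside this circle by a path consisting of:
\begin{itemize}
\item two arcs of $|\zeta|=\delta$ within these sectors;
\item the segments $T^{-1/3}\le|\zeta|\le\delta$ of the rays $\arg\zeta=5\pi/6$ and $\arg\zeta=\pi/6$;
\item the arc of $|\zeta|=T^{-1/3}$ in the upper half-plane which joins the segments.
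\end{itemize}
Let $\gamma$ be the preimage of the resulting curve. By a principal piece we mean the part of $\gamma$ traced by the principal root over the two segments and the small arc.

\emph{Estimates.} Off the principal pieces, $|E_j|\le Ce^{-cT}$. For the principal root over $|\zeta|=\delta$, this follows from $\Im\zeta^3>0$. Over the unchanged part of the curve, it follows from (\ref{dom}). For the non-principal roots over the new path, apply (\ref{dom}) at the point of contact, which Proposition \ref{pr:roots} allows, and use continuity with $\delta$ small.

On a principal piece, $\xi=T^{1/3}\zeta$ runs over a growing part of a fixed contour $\Sigma$. This contour goes from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$ within $\Im\xi\ge1/2$. There $\theta=\theta_0+\varepsilon\xi+O(\varepsilon^2\xi^2)$ and $|E_j|\le Ce^{-|\xi|^3/3+C|\xi|}$. For fixed $\xi$,
\[
 \frac{d\mu_j}\varepsilon=m_0e^{i\psi_0}(1+o(1))\,d\nu,\qquad d\nu=e^{i(s\xi+\xi^3/3)}\frac{d\xi}{2\pi},
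\]
where $m_0=\sum ke^{ik\theta_0}$ and $\psi_0=j\theta_0+2tS(\theta_0)$. If $w$ and $w'$ lie on the pieces attached to $\theta_0$ and $-\theta_0$ respectively, then
\[
 \frac\varepsilon{w-z(w')}\to\frac1{im_0(\xi+\xi')}.
\]
In case (b) the limit is zero for two points of the same piece, because $\omega(\theta_*)\ne\omega(-\theta_*)$.

Everywhere on $\gamma\times\gamma$ we have $|w-z(w')|\ge c\varepsilon$, since $w$ is inside $\Gamma$ and $z(w')$ is outside it at a distance at least $c\varepsilon$. Thus the kernel $\varepsilon/(w-z(w'))$ and the total variation of $\mu_j/\varepsilon$ are bounded. By Hadamard's bound and dominated convergence, we may pass to the limit in (\ref{D}) term by term.

Let $\mathsf B$ be the operator on $\Sigma$ with kernel $i/(\xi+\xi')=\int_0^\infty e^{iy(\xi+\xi')}dy$ with respect to $d\nu$. Note that $\int_\Sigma e^{iy\xi}d\nu=\Ai(s+y)$. So $\mathsf B$ and $\mathsf A_s$ are the products, in opposite orders, of two Hilbert--Schmidt operators between $L^2(\Sigma,|d\nu|)$ and $L^2(0,\infty)$. They have the same Fredholm determinants, and
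\begin{equation}\label{B}
 \int_\Sigma\mathsf B^k1\,d\nu=\mathsf A_s^{k+1}(0,0),\qquad k\ge0.
\end{equation}

\emph{Case (b).} Put $\eta=e^{i\psi}m/\bar m$; here $m\ne0$ because $\Re m=-v_+/2$. The limit of the identity plus the integral operator is
\[
 \mathsf G=\begin{pmatrix}1&-\bar\eta\,\mathsf B\\-\eta\,\mathsf B&1\end{pmatrix},\qquad \det\mathsf G=\det(1-\mathsf A_s^2)>0.
\]
Differentiation in $t$ inserts the factor $\sum_a(w_a-z(w_a))$ into (\ref{D}). Expansion along rows and columns shows that this factor times the Cauchy determinant equals the sum of all its cofactors. Hence $D_j'/\varepsilon$ is the derivative at $h=0$ of the series with kernel $\varepsilon/(w-z(w'))+h$ and measure $\mu_j/\varepsilon$. This series converges to its limit uniformly for complex $|h|\le1$. The formula for a rank one perturbation then gives
\[
 \frac{D_j'}{\varepsilon D_j}=me^{i\psi}\int_\Sigma\phi_+d\nu+\bar me^{-i\psi}\int_\Sigma\phi_-d\nu+o(1),\qquad \mathsf G\binom{\phi_+}{\phi_-}=\binom11.
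\]
Here $\phi_+=(1-\mathsf B^2)^{-1}(1+\bar\eta\,\mathsf B)1$, and $\phi_-$ is the same with $\eta$ in place of $\bar\eta$. By (\ref{TW}) and (\ref{B}), their integrals are $Q+\bar\eta Q_1$ and $Q+\eta Q_1$. Thus
\[
 (\log D_j)'=\varepsilon\bigl(2Q(s)\Re(me^{i\psi})-v_+Q_1(s)+o(1)\bigr).
\]
Replacing $j$ by $j-1$ changes $s$ to $s-\varepsilon$ and $\psi$ to $\psi-\theta_*$. The term with $Q_1$ cancels in (\ref{uD}), and (b) follows.

\emph{Case (c).} There is one principal piece and $\psi_0=0$, so $D_j\to\det(1-\mathsf B)=F(s)$. Let $q=g_1(z)/g_1(w)$. Taking the difference $D_j-D_{j-1}$ inserts the factor $1-\prod q_a^{-1}$ into (\ref{D}), and differentiation in $t$ inserts $\sum(w_a-z(w_a))$. Divided by $\varepsilon$, these factors tend to $i\sum\xi_a$ and $iv\sum\xi_a$ by (\ref{princ}). They are bounded by $C^n\sum|\xi_a|$ if all the points lie on the principal piece, and by $C^n/\varepsilon$ otherwise. So the domination persists. Since differentiation in $s$ inserts $i\sum\xi_a$, we obtain
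\[
 \frac{D_j-D_{j-1}}\varepsilon\to F_s,\qquad \frac{D_j'}\varepsilon\to vF_s,\qquad \frac{D_j'-D_{j-1}'}{\varepsilon^2}\to vF_{ss}.
\]
By (\ref{uD}), $(u_j-1)/\varepsilon^2\to v(\log F)_{ss}$. By (\ref{TW}), $(\log F)_{ss}=(Q_s-Q^2)/2$.
\end{proof}

\begin{remark}
For $p=1$ and $t\to+\infty$ there is a single point of contact, $\theta_0=\pi$, with $\kappa=1$, $m_0=-1$ and $e^{i\psi_0}=(-1)^j$. The argument of case (b) gives $(\log D_j)'=-\varepsilon\bigl((-1)^jQ+Q_1+o(1)\bigr)$. Hence $u_j=1-2(-1)^jt^{-1/3}Q(s)+o(t^{-1/3})$ for $j=2t+t^{1/3}s$. As $s\to-\infty$, the leading term matches the formal outer expansion of \cite{ASul}.
\end{remark}

\section{Asymptotically constant initial data}\label{s:univ}

Here we prove Theorem \ref{th:univ}. By Proposition \ref{pr:tau}, the solution is uniformly bounded. We write $\tau^1_j$ for the $\tau$-functions of the unit step.

\subsection{Ahead of the front}

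We claim that, for $s>0$ and $y>v_+s$,
\begin{equation}\label{free}
 T^{-2}\log\tau_j(sT)\to ys+\tfrac14p(p+1)s^2\qquad\text{as }T\to+\infty,\ j/T\to y.
\end{equation}
For $\tau_j^1$ this follows from (\ref{tauD}) and the bound $D_j=1+O(e^{-cj})$ proved above.

For general data, we use the positivity of the coefficients in Proposition \ref{pr:tau}. It shows that $\tau_j(t)$ is increasing in each $u_i(0)$ for $t\ge0$. Fix $c>1$ and choose $n_0$ such that $u_i(0)\ge1/c$ for $i>n_0$. Replacing the first $n_0$ values by 0 and the others by $1/c$, we get
\[
 \tau_j(t)\ge\tau^1_{j-n_0}(t/c).
\]
Next, fix $0<\delta<1$. Choose $d_i\ge1$, equal to 1 for large $i$, such that $u_i(0)\le c^{1-\delta}d_i^\delta$. Let $\tau^d_j$ correspond to the data $d_i$. H\"older's inequality, applied to the series with nonnegative coefficients, gives
\[
 \tau_j(t)\le\tau^1_j(ct)^{1-\delta}\,\tau^d_j(t)^\delta.
\]
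For the data $d_i$, the matrix $H$ is the sum of an operator of norm at most $2^{p+1}$ and a finite matrix. The generator it induces on the $n$-th exterior power has norm at most $2^{p+1}n+C_d$, because a matrix unit induces an operator of norm at most 1. By (\ref{minor}), $\log\tau_j^d(t)\le(2^{p+1}j+C_d)t$. Letting $T\to\infty$, then $\delta\to0$, then $c\to1$, we obtain (\ref{free}).

By (\ref{utau}), $\log\tau_j$ is convex in $t$, so (\ref{free}) may be differentiated at $s=1$:
\[
 T^{-1}\sum_{j\le yT}u_j(T)\to y+\tfrac12p(p+1),\qquad y>v_+.
\]
Let $\chi\ge0$ be a smooth function with compact support in $(v_+,\infty)$. The last formula implies that $T^{-1}\sum\chi(j/T)(u_j(T)-1)\to0$. On the other hand, (\ref{utau}) and summation by parts give
\[
 \frac1T\sum_j\chi\Bigl(\frac jT\Bigr)\log\frac{u_j(T)}{u_j(0)}
 =\frac1T\sum_j\frac{\log\tau_j(T)}{T^2}\Bigl(p(p+1)\chi''\Bigl(\frac jT\Bigr)+O(T^{-1})\Bigr),
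\]
where the sums have $O(T)$ terms and $0\le\log\tau_j(T)\le CjT$. The right-hand side tends to 0, since the limit (\ref{free}) is affine in $y$. As $u_j(0)\to1$, we conclude that
\[
 T^{-1}\sum_j\chi(j/T)\bigl(u_j(T)-1-\log u_j(T)\bigr)\to0.
\]
For bounded $u>0$ we have $u-1-\log u\ge c(u-1)^2$. By the Cauchy--Schwarz inequality, $\Delta_T(b',b)\to0$ for $v_+<b'<b$. Boundedness of $u_j$ allows us to take $b'=v_+$.

\subsection{Behind the front}

Suppose that $\Delta_t(a,v_+)\to0$ along a sequence $t\to+\infty$. We show that then $a\ge v_+$.

Define polynomials $P_j(\lambda)$ by $LP=\lambda P$ and $P_0=1$. The Lax equation shows that $P'-MP$ solves the same recurrence, so it is a multiple of $P$. The component $j=0$ determines the factor. With $x=\lambda^{p+1}$, now an independent variable, we get
\begin{equation}\label{Pt}
 P_j'=P_{j+p+1}+(\sigma_j-x)P_j.
\end{equation}
The polynomial $P_j$ is the characteristic polynomial of the $j\times j$ truncation of $L$. The $(p+1)$-th power of this truncation splits into blocks, each a product of nonnegative bidiagonal matrices. Such blocks have nonnegative minors, and hence real nonnegative eigenvalues \cite{Pinkus}. Therefore
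\[
 \Pi_j:=\lambda^{-j}P_j=\prod_{i=1}^{\lfloor j/(p+1)\rfloor}\Bigl(1-\frac{x_i}x\Bigr),\qquad x_i\ge0.
\]

The ratios $r_j=\Pi_{j+1}/\Pi_j$ equal 1 for $j<p$, and
\[
 r_j=1-\frac{u_{j-p+1}}{x\,r_{j-1}\cdots r_{j-p}},\qquad j\ge p.
\]
There is $x_0>x_*$ such that all $r_j$ lie in $[1/2,1]$ for real $x\ge x_0$ and all $t$. In particular, $x_i\le x_0$. The constant $r=Z(x)/(1+Z(x))$ solves the same recurrence with $u=1$, and $xr^{p+1}=Z(x)$. Subtracting, we find
\[
 |r_j-r|\le\frac Cx\Bigl(|u_{j-p+1}-1|+\sum_{k=1}^p|r_{j-k}-r|\Bigr).
\]
After increasing $x_0$ if necessary, this gives, for any interval $I$ of indices,
\begin{equation}\label{r}
 \sum_{j\in I}|r_j-r|\le\sum_{j\in I}|u_j-1|+O(1).
\end{equation}

Fix $x\ge x_0$ and $b>v_+$. By (\ref{Pt}), $(\log\Pi_j)'=xr_j\cdots r_{j+p}+\sigma_j-x$. We integrate this over $[0,t]$ and average over $bt\le j\le(b+1)t$. By (\ref{r}), the first part of the theorem and bounded convergence, some index $l$ in this range satisfies
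\[
 \log\Pi_l(t)=\log\Pi_l(0)+t(Z+p+1-x)+o(t).
\]
At $t=0$, (\ref{r}) gives $\log\Pi_l(0)=l\log r+o(t)$. Put $j=\lceil at\rceil$. Along our sequence $\Delta_t(a,b+1)\to0$, so (\ref{r}) also gives $\log\Pi_l(t)-\log\Pi_j(t)=(l-j)\log r+o(t)$. Thus
\[
 t^{-1}\log\Pi_j(t)\to a\log r+Z+p+1-x.
\]

Let $\varrho$ be a weak limit point of the measures $t^{-1}\sum\delta_{x_i}$ formed from the zeros of $\Pi_j(t)$. It is a positive measure on $[0,x_0]$ of mass $a/(p+1)$, and
\[
 \int\log(x-y)\,d\varrho(y)=\frac a{p+1}\log Z(x)+Z(x)+p+1-x.
\]
By analytic continuation, this holds for $\Im x>0$. The imaginary part of the left-hand side is nonincreasing in $\Re x$ on each horizontal line. By Proposition \ref{pr:roots}, $Z(x+i0)=\omega(\theta)$ for $0<x<x_*$, where $\theta\in(0,2\pi/(p+1))$ decreases as $x$ grows. The imaginary part of the right-hand side there is $a\theta/2+S(\theta)$, so this function is nondecreasing in $\theta$. Its derivative is $(a-V(\theta))/2$. Hence $a\ge v_+$, which completes the proof of Theorem \ref{th:univ}.\qed

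\section{Conclusion}

Formula (\ref{D}) solves the decay problem for all positive stationary states, and its complexity does not grow with the number of the site. For the unit step, it reduces the velocity $v_+$ to finding the smallest circle centred at $p$ which contains the curve $\Gamma$.

Theorem \ref{th:step} also shows a difference between $p=1$ and $p\ge2$. For $p=1$, the front and the pattern it leaves behind both have period 2. For $p\ge2$, the wave number $\theta_*$ at the front is strictly smaller than the wave number $2\pi/(p+1)$ of the final pattern. This suggests an explanation for the irregular transition region observed numerically in \cite{A} for $p\ge2$.

We have not obtained the asymptotics inside the decay zone, including the inner boundary of that region. Nor have we carried out the asymptotic analysis of (\ref{D}) for non-constant states (\ref{stat}), where the case $p=1$ indicates that kinks may run ahead of the front \cite{ASul}.

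\end{document}
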